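\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\geT}{\geq_{\mathcal{T}}}
\newcommand{\gtT}{>_{\mathcal{T}}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\SN}{\mathit{SN}}

\begin{document}
\title{HORPO with Computability Closure:\\ A Short Well-Foundedness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the higher-order recursive path
ordering of Blanqui, Jouannaud and Rubio is a reduction ordering generated by
a decidable relation. The computable terms are the terminating terms of a
single relation, in which applying a term to a computable argument counts as a
step. Neither candidate conditions nor ordinal ranks are needed. One clause of
the original definition is known to be unsound as printed, and is taken in its
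corrected form.
\end{abstract}

\section{Introduction}

Jouannaud and Rubio extended the recursive path ordering to typed
$\lambda$-terms in~\cite{JR99,JR07}, and strengthened the result, HORPO, by a
separately defined computability closure. Blanqui, Jouannaud and
Rubio~\cite{BJR07} then merged the two into one recursive definition, which
handles bound variables and positive inductive types. Their main theorem states
that it yields a decidable higher-order reduction ordering. The definition
later became the computability path ordering, CPO~\cite{BJR08,BJR15}, on whose
well-foundedness the recent ordering of~\cite{NM25} relies.

The statement of~\cite{BJR07} needs two comments. First, the printed relation
has cycles, because two clauses were merged by mistake. Its authors record this
in~\cite{BJR08}, with an example due to Kop and van Raamsdonk. We prove the
theorem for the corrected clause, which is the one used in the original proof.
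Second, as in that proof, decidability refers to the recursively defined
relation. We show that its transitive closure can be undecidable.

The proofs in~\cite{BJR07,BJR15} follow Tait and Girard~\cite{Tait67,GLT89}.
They interpret types by sets of computable terms, and verify by induction on
types that these terminate, are closed under reduction, and contain suitable
neutral terms and abstractions. Accessible subterms need further lemmas, and
recursive calls are measured by ordinal ranks, which must be shown compatible
with the ordering. We use instead one relation, with three kinds of steps:
decrease in the ordering, pass to an accessible subterm, or apply the term to a
computable argument. A term of any type is computable exactly when it
terminates for this relation. This has the following effects:
\begin{enumerate}
\item Computable terms are strongly normalizing, and closed under reduction,
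accessibility and application, by definition.
\item The same relation measures recursive calls, so there are no ranks.
\item The fixpoint is taken among arbitrary sets of terms, so there are no
candidate conditions to preserve.
\item Neutral terms and terms headed by a function symbol are not
distinguished, and the reducts of an application are analysed only once.
\end{enumerate}

The closest idea we know is due to Fuhs and Kop~\cite{FK19}, who avoid ordinals
in their work on dependency pairs. They construct a reducibility candidate of
base-type terms that terminate under rewriting combined with the steps from
$f\,\bar s$ to $s_i\,\bar t$, for $s_i$ accessible and $\bar t$ computable. We
make application a step of its own and use termination at all types, which is
what removes the candidates. The inductions in Lemma~\ref{l:lambda} go back to
Girard~\cite{GLT89}. Those in Lemma~\ref{l:fun} are the usual ones for path
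orderings~\cite{Buchholz95,JR99}, with the treatment of bound variables
of~\cite{BJR07}. The only results we assume are that a monotone map on a
powerset has a least fixpoint~\cite{Tarski55}, and that multiset
extension~\cite{DM79} and lexicographic extension on tuples of bounded length
preserve well-foundedness.

\section{Higher-Order Algebras}

Types are generated by $\to$ from a set of \emph{data types}. A data type may
be a compound expression such as $\mathit{list}(o)$, but we treat it as an
atom. The set $\X$ contains infinitely many variables of each type. Each
function symbol $f\in\F$ has a declaration
$f:\sigma_1\times\dots\times\sigma_n\Rightarrow\sigma$, whose output type
$\sigma$ may be functional. \emph{Terms} are the well-typed expressions $x$,
$\lambda x.u$, $u\,v$ and $f(s_1,\dots,s_n)$, up to renaming of bound
variables. We write $\Var(t)$ for the set of free variables of $t$ and $|t|$
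for its size. Substitutions preserve types and avoid capture.

Let $R$ be a relation, not necessarily transitive. We write
$\bar s\,R_{mul}\,\bar t$ if $\bar t$ arises from the multiset $\bar s$ by
removing at least one element and adding elements, each of which is $R$-below a
removed one. We write $\bar s\,R_{lex}\,\bar t$ if, for some $i$,
$s_i\,R\,t_i$ and $s_j=t_j$ for all $j<i$.

A \emph{higher-order reduction ordering} is a well-founded ordering on terms
that is \emph{stable} (closed under substitution), \emph{monotonic} (related
terms of the same type remain related in any context) and \emph{functional}
(it contains $\beta$- and $\eta$-reduction).

\section{The Higher-Order Recursive Path Ordering}

\subsection{Ingredients}

\paragraph{Type ordering.}
We are given a quasi-ordering $\geT$ on types that preserves arrows: the types
equivalent to $\alpha\to\beta$ are the $\alpha'\to\beta'$ with $\alpha',\beta'$
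equivalent to $\alpha,\beta$ respectively. Like the candidate terms
of~\cite{BJR07}, our terms are typed up to this equivalence, which includes all
terms typable in the strict sense. We therefore identify equivalent types, and
$\geT$ becomes an ordering. Let $\gg$ be the least transitive relation
containing $\gtT$ such that $(\alpha\to\beta)\gg\alpha$ and
$(\alpha\to\beta)\gg\beta$. We assume:
\begin{description}
\item[(T1)] $\gg$ is well-founded;
\item[(T2)] if $\alpha\to\beta\geT\tau$, then $\beta\geT\tau$, or
$\tau=\alpha\to\beta'$ with $\beta\geT\beta'$.
\end{description}

The axioms of~\cite{BJR07} imply these. There, $\gtT$ is well-founded, (T2) is
called arrow decreasingness, and $\to$ is monotonic in both arguments. If
$\tau\gtT\sigma$, monotonicity and (T2) give $\alpha\gtT\sigma\to\alpha$ for
every $\alpha$, hence an infinite descent. So $\gtT$ is empty and (T1) holds.
This defect of the axioms was repaired in~\cite{BJR08,BJR15}, whose type
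orderings also satisfy (T1) and (T2). We thus cover both versions.

\paragraph{Accessibility.}
For a data type $B$, the \emph{$B$-positive} types $P$ and the
\emph{$B$-negative} types $N$ are given by
\[
P ::= B \mid D \mid N\to P, \qquad\qquad N ::= D \mid P\to N,
\]
where $D$ ranges over the data types with $B\gg D$. Each symbol
$f:\sigma_1\times\dots\times\sigma_n\Rightarrow B$ comes with a set $\Acc(f)$
of indices $i$ for which $\sigma_i$ is $B$-positive. If the output type of $f$
is functional, $\Acc(f)$ is empty. We also fix a set of data types, called
\emph{minimal}, that have no type below them in $\gg$. The accessible arguments
and minimal types of~\cite{BJR07} meet these requirements.

We write $s\rhd t$ in either of two situations:
\begin{itemize}
\item $t$ is reached from $s$ by one or more moves from a term $f(\bar s)$ to
an argument $s_i$ with $i\in\Acc(f)$;
\item $t$ is a strict subterm of $s$ of minimal type, and no free variable of
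$t$ is bound above it in $s$.
\end{itemize}
Let $\unrhd$ be the reflexive closure of $\rhd$. Clearly $\rhd$ is stable.
Moreover, if $s\rhd t$, then $\Var(t)\subseteq\Var(s)$ and $s'\unrhd t$ for
some immediate subterm $s'$ of $s$.

\paragraph{Precedence and status.}
The precedence $\geq_\F$ is a quasi-ordering on $\F$ with well-founded strict
part. Each $f$ has a status $\mathit{stat}_f\in\{mul,lex\}$. As usual,
equivalent symbols have the same status, and arities are bounded within each
class of lexicographic status.

\subsection{Notations}

The relation to be defined is $s\succ^X t$, where $X$ is a finite set of
variables, omitted when empty. For $s:\sigma$ and $t:\tau$ we write:
\begin{itemize}
\item $s>^X t$ if $s\succ^X t$ and $\sigma\geT\tau$;
\item $\succeq^X$ and $\geq^X$ for the reflexive closures of $\succ^X$ and $>^X$;
\item $s\sqsupset^X t$ if $s\rhd w$ and $w\,x_1\cdots x_k\geq t$ for some $w$,
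some $k\geq0$ and some $x_1,\dots,x_k\in X$;
\item $s\sqsupseteq^X t$ for the same condition with $s\unrhd w$.
\end{itemize}
In~\cite{BJR07}, the last two notations also ask that $w\,x_1\cdots x_k$ and
$t$ have the same type. Omitting this test enlarges the ordering, so our
well-foundedness result covers the version with the test. The proofs of the
other properties apply to both versions unchanged.

\subsection{Ordering Definition}

\begin{definition}\label{d:order}
The relation $s\succ^X t$ is defined inductively by the following cases, where
$z$ is a variable of the appropriate type outside $\Var(s)\cup\Var(t)\cup X$.
\begin{enumerate}
\item $s=f(\bar s)$, and one of the following holds:
 \begin{enumerate}
 \item $s_i\sqsupseteq^X t$ for some $i$;
 \item $t=g(\bar t)$ with $f=_\F g$, $s\succ^X t_j$ for all $j$, and
       $\bar s\,({>}\cup{\sqsupset^X})_{\mathit{stat}_f}\,\bar t$;
 \item $t$ is $t_1\,t_2$, or $g(\bar t)$ with $f>_\F g$, and in both cases
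       $s\succ^X t_j$ for all $j$.
 \end{enumerate}
\item $s=u\,v$, and one of the following holds:
 \begin{enumerate}
 \item $u\sqsupseteq^X t$ or $v\sqsupseteq^X t$;
 \item $t=t_1\,t_2$ and $\{u,v\}\,(>^X)_{mul}\,\{t_1,t_2\}$;
 \item $u=\lambda x.w$ and $w\{x\mapsto v\}\succeq^X t$.
 \end{enumerate}
\item $s=\lambda x.u$, and one of the following holds:
 \begin{enumerate}
 \item $u\{x\mapsto z\}\geq^X t$;
 \item $t=\lambda y.v$, where $y$ has the type of $x$, and
       $u\{x\mapsto z\}\succ^X v\{y\mapsto z\}$;
 \item $u=v\,x$ with $x\notin\Var(v)$, and $v\succeq^X t$.
 \end{enumerate}
\item One of the following holds:
 \begin{enumerate}
 \item $s\notin\X$ and $t\in X$;
 \item $s=f(\bar s)$, $t=\lambda y.v$ and
       $s\succ^{X\cup\{z\}}v\{y\mapsto z\}$;
 \item $s$ is an application, $t=\lambda y.v$ with $y\notin\Var(v)$, and
       $s\succ^X v$.
 \end{enumerate}
\end{enumerate}
\end{definition}

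The definition printed in~\cite{BJR07} allows applications in Case~4b and has
no Case~4c. The proof given there treats applications by Case~4c,
and~\cite{BJR08} separates the two cases accordingly. The first example below,
a variation on that of Kop and van Raamsdonk, shows that the separation is
necessary. The second shows that the motivating example of~\cite{BJR07} is
unaffected.

\begin{example}
Let the constant $c$ and all variables have type $o$. Put
$K_u=\lambda y.\lambda z.u$ and $b=K_x\,x\,x$. Cases 1c, 4a and 4b give
$c>^{\{x\}}b$. Hence $\lambda z.c\succ^{\{x\}}b$ by Case~3a, and
$K_c\,c\succ^{\{x\}}b$ by Case~2c. If Case~4b allowed applications, we would
get $K_c\,c>\lambda x.b$, and Cases 2b and 2c would give the cycle
\[ K_c\,c\,c \;>\; (\lambda x.b)\,c \;>\; K_c\,c\,c. \]
\end{example}

\begin{example}
For Brouwer's ordinals, take $\mathit{Ord}\gtT\mathit{Nat}$, so that the
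argument of $\mathit{lim}:(\mathit{Nat}\to\mathit{Ord})\Rightarrow\mathit{Ord}$
can be made accessible. Let $l=\mathit{rec}(\mathit{lim}(F),U,V,W)$. Cases 1c,
1a and 4b reduce the goal $l>W\,F\,(\lambda n.\mathit{rec}(F\,n,U,V,W))$ to
$l\succ^{\{n\}}\mathit{rec}(F\,n,U,V,W)$. This holds by Cases 1b and 1a,
because $\mathit{lim}(F)\sqsupset^{\{n\}}F\,n$.
\end{example}

\section{Strong Normalization}

\begin{theorem}\label{t:main}
The transitive closure $>^+$ is a higher-order reduction ordering. If the
signature and the ingredients are decidable, then so are $\succ^X$ and $>$.
\end{theorem}

We first dispose of everything but well-foundedness.

\begin{lemma}\label{l:stable}
The relations $>$ and $>^+$ are stable, monotonic and functional.
\end{lemma}

\begin{proof}
If $s\succ^X t$ and $\gamma$ maps the elements of $X$ to variables, then
$s\gamma\succ^{X\gamma}t\gamma$ by the same case. This follows by induction on
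the derivation, since substitution preserves $\rhd$, types, heads of
non-variable terms and the side conditions on bound variables. Where a fresh
$z$ is used, let $\gamma$ send it to a variable that is fresh for the new
comparison. Taking $X=\emptyset$ gives stability.

Let $s>t$ have the same type. Then $s\,u>t\,u$ and $u\,s>u\,t$ by Case~2b,
$\lambda x.s>\lambda x.t$ by Case~3b and stability, and
$f(\dots s\dots)>f(\dots t\dots)$ by Cases 1b and 1a. This extends to $>^+$,
because a chain between two terms of the same type stays in that type.
Functionality follows from Cases 2c and 3c and monotonicity.\qed
\end{proof}

To decide $s\succ^X t$, read Definition~\ref{d:order} as a recursive program.
Each call makes finitely many others: in $w\,x_1\cdots x_k$ the type of $w$
bounds $k$, and by the proof above the choice of $z$ is immaterial. Let
$\nu(s)$ be the greatest length of a $\beta$-reduction from $s$. It is finite,
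since $\beta$-reduction is finitely branching and contained in $>$, which is
shown well-founded below. Every call decreases $(|t|,|X|,\nu(s),|s|)$
lexicographically. Indeed, Cases 1a and 2a keep $t$, and either empty a
nonempty $X$ or replace $s$ by a strict subterm. Cases 2c, 3a and 3c keep $t$
and $X$, and replace $s$ by a $\beta$-reduct or, up to renaming, a strict
subterm. All other calls decrease $|t|$.

\begin{remark}
Decidability does not extend to $>^+$, at least over infinite signatures. Take
equality as the type ordering, a data type $o$ and a non-minimal data type $B$,
such as $\mathit{list}(o)$ in~\cite{BJR07}. Take symbols $g_m:o$ and
$f_n:(o\to B)\Rightarrow B$, with $f_n>_\F g_m$ if the $n$th Turing machine
halts within $m$ steps, and no other comparisons. Let $F=\lambda x.y$ with
$x:o$ and $y:B$. If machine $n$ halts, then $f_n(F)>F\,g_m>y$ for some $m$. If
not, read types as propositions, with $o$ and $B$ false. No term is below $F$
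for $>$ or $\rhd$, so Case~1b does not apply to $f_n(F)$. By induction over
Cases 1a, 1c, 4a and 4b, if $f_n(F)\succ^X t$ and the variables in $X$ have
true types, then so has $t$. Hence $f_n(F)>t$ holds for no $t$. Thus
$f_n(F)>^+y$ if and only if machine $n$ halts.
\end{remark}

In proving well-foundedness we may assume in addition
\begin{description}
\item[(T3)] $\alpha\to\beta\geT\beta$ for all types $\alpha,\beta$.
\end{description}
To see this, add these pairs to $\geT$ and close under transitivity. This
leaves $\gg$ unchanged and can only enlarge $>$. Property (T2) persists, since
the set of types $\tau$ satisfying its conclusion for the new ordering contains
$\alpha\to\beta$ and is closed downwards under both the old and the added
pairs.

\subsection{Computable Terms}

\begin{definition}
A \emph{reduct} of $s$ is a term $t$ such that $s>t$ or $s\rhd t$. Given a set
$A$ of terms, we write $s\leadsto_A t$ if
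\[
\text{$t$ is a reduct of $s$,}\qquad\text{or}\qquad
\text{$t=s\,a$ with $a\in A\cup\X$.}
\]
$\SN(A)$ is the set of terms that start no infinite $\leadsto_A$-chain.
\end{definition}

We look for a set $C$ with $C=\SN(C)$. The first observation is that $\SN(A)$
obeys Tait's clause for functional types, whatever $A$ is.

\begin{lemma}\label{l:ext}
A term $s:\alpha\to\beta$ is in $\SN(A)$ if and only if $s\,a\in\SN(A)$ for all
$a:\alpha$ in $A\cup\X$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse, fix a variable
$x:\alpha$ and argue, for all $\beta$ at once, by induction on $s\,x$ along
$\leadsto_A$. We must show that every reduct $t:\tau$ of $s$ is in $\SN(A)$.

If $s\rhd t$, then $t$ is a subterm of minimal type, since $s$ has functional
type, and so $s\,x\rhd t$. If $s>t$ and $\beta\geT\tau$, then $s\,x>t$ by
Case~2a. By (T2), the remaining possibility is that $s>t$ and
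$\tau=\alpha\to\beta'$ with $\beta\geT\beta'$. Then $s\,a>t\,a$ for all $a$, by
Case~2b. So $t$ satisfies the condition and $s\,x>t\,x$, and the induction
hypothesis applies to~$t$.\qed
\end{proof}

\begin{lemma}\label{l:fix}
There is a set $C$ of terms such that $C=\SN(C)$.
\end{lemma}

\begin{proof}
Given a set $C_B$ of terms of type $B$ for each data type $B$, put
\[
C_{\alpha\to\beta}=\{\,s:\alpha\to\beta \mid s\,a\in C_\beta
\text{ for all $a:\alpha$ in } C_\alpha\cup\X\,\},
\qquad C=\textstyle\bigcup_\sigma C_\sigma .
\]
By Lemma~\ref{l:ext} and induction on types, $C$ and $\SN(C)$ are equal as soon
as they agree at data types. We choose the $C_B$ so that they do.

Fix $B$. We claim that a step from a term of $B$-positive type $\sigma$ leads
to a term whose type is $B$-positive or minimal. Note that any type built from
data types $D$ with $B\gg D$ is $B$-positive.
\begin{itemize}
\item For application steps, the claim is read off the grammar.
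\item For $>$, we check by induction on $\sigma$ that $\sigma\geT\tau$ makes
$\tau$ $B$-positive. If $\sigma$ is a data type, then $\tau=\sigma$ or
$B\gg\tau$. If $\sigma=N\to P$, use (T2) and the induction hypothesis for $P$.
\item A move to an accessible argument leads from a data type $\sigma$ to a
$\sigma$-positive type, which is $B$-positive because $\sigma=B$ or
$B\gg\sigma$. The other $\rhd$-steps lead to minimal types.
\end{itemize}
If $M$ is minimal, the only $M$-positive type is $M$. So, by the claim for $M$,
a chain that reaches a minimal type stays among the minimal types, where no
application is possible. Consequently, in a chain starting at type $B$, all
application steps have arguments of $B$-negative type.

The set of terms of type $B$ in $\SN(C)$ therefore depends only on the sets
$C_N$ with $N$ $B$-negative, and it shrinks when they grow. By induction on the
grammar, the sets $C_P$ and $C_N$ depend only on $C_B$ and on the $C_D$ with
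$B\gg D$; as $C_B$ grows, the $C_P$ grow and the $C_N$ shrink. Once these $C_D$
are fixed, the set of terms of type $B$ in $\SN(C)$ is thus a monotone function
of $C_B$. By recursion along $\gg$, let $C_B$ be its least fixpoint.\qed
\end{proof}

Fix such a set $C$, call its elements \emph{computable}, and write $\leadsto$
for $\leadsto_C$. From now on we use only the equation $C=\SN(C)$. It says that
we may argue by induction along $\leadsto$ on computable terms, and that a term
is computable if and only if all its $\leadsto$-successors are. In particular,
\emph{reducts of computable terms are computable, and so is the application of
one computable term to another}. We use these two facts without further
mention.

\subsection{Computability Properties}

\begin{lemma}\label{l:lambda}
Let $s$ be a term of type $\sigma$.
\begin{enumerate}
\item[(a)] If $s$ is not an abstraction and its reducts are computable, then
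$s$ is computable. In particular, variables are computable, as they have no
reducts.
\item[(b)] If $s=\lambda x.u$ and $u\{x\mapsto a\}$ is computable for all
computable $a$, then $s$ is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\sigma$ along $\gg$. At a data type, (b) is void and all
successors of $s$ are reducts, which gives (a). Let $\sigma=\alpha\to\beta$.
The variables of type $\alpha$ are computable by (a) at $\alpha$.

\smallskip\noindent
\emph{Step 1. We prove (a), and also (b) under the extra hypothesis that the
reducts of $s$ are computable.} In both cases it remains to show that $s\,a$ is
computable for every computable $a$, which we do by induction on $a$ along
$\leadsto$. By (a) at $\beta$, it suffices that every reduct $t:\tau$ of
$s\,a$ be computable. We show this by induction on~$|t|$.
\begin{itemize}
\item $s\,a\rhd t$, or Case 2a. Then $t$ is obtained from $s$ or from $a$ by
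taking reducts zero or more times. Also $t\neq s$, since $\tau$ is minimal or
$\beta\geT\tau$. As $a$ and the reducts of $s$ are computable, so is $t$.
\item Case 2b, with $t=t_1\,t_2$. If the multiset comparison removes $s$, each
$t_i$ is $a$, a reduct of $a$ or a reduct of $s$, so $t$ is computable.
Otherwise $\{t_1,t_2\}=\{s,a'\}$ with $a>a'$. Now $t=a'\,s$ would give
$\alpha\geT(\sigma\to\tau)\gg\alpha$, against (T1). So $t=s\,a'$, and the
induction on $a$ applies.
\item Case 2c. Then $s=\lambda x.u$ and $u\{x\mapsto a\}\geq t$, where
$u\{x\mapsto a\}$ is computable by the hypothesis of (b).
\item Case 4c. Then $t=\lambda y.v$ with $y\notin\Var(v)$, and $s\,a>v$ by
(T3). So $v$ is computable by the induction on $|t|$. Since $\sigma\gg\tau$,
(b) at $\tau$ shows that $t$ is computable.
\end{itemize}

\noindent
\emph{Step 2. We prove (b).} Fix a variable $x_0:\alpha$ and use induction
along $\leadsto$ on the computable term $u\{x\mapsto x_0\}$. By Step~1, it
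suffices that every reduct $t:\tau$ of $s$ be computable.
\begin{itemize}
\item $s\rhd t$, or Case 3a. Then $u\unrhd t$ or $u\{x\mapsto z\}\geq t$. Both
$u$ and $u\{x\mapsto z\}$ are computable by hypothesis, since $x$ and $z$ are.
\item Case 3b, with $t=\lambda y.v$ and $v:\beta'$. By (T2) and (T3),
$\beta\geT\beta'$. Stability then gives $u\{x\mapsto a\}>v\{y\mapsto a\}$ for
every $a$, including $x_0$. So $t$ satisfies the hypothesis of (b). It is
computable by the present induction if $\tau=\sigma$, and by the induction on
types otherwise.
\item Case 3c. Then $u=v\,x$ and $v\geq t$. For computable $a$, the term
$v\,a=u\{x\mapsto a\}$ is computable. So $v$ is computable by
Lemma~\ref{l:ext}, and hence so is $t$.\qed
\end{itemize}
\end{proof}

Call a substitution \emph{computable} if it maps every variable to a computable
term. The identity is computable by Lemma~\ref{l:lambda}(a).

\begin{lemma}\label{l:fun}
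If the terms $\bar s$ are computable, then so is $s=f(\bar s)$.
\end{lemma}

\begin{proof}
The outer induction is on $(f,\bar s)$, compared first by the precedence and
then by $(\leadsto^+)_{\mathit{stat}_f}$. By Lemma~\ref{l:lambda}(a), it
suffices that the reducts of $s$ be computable. If $s\rhd t$, then
$s_i\unrhd t$ for some $i$, so $t$ is computable. The case $s>t$ is an instance
of the following claim, which we prove by an inner induction on~$|t|$:
\begin{quote}
if $s\succ^X t$ with $X\cap\Var(s)=\emptyset$, and $\gamma$ is a computable
substitution that is the identity outside $X$, then $t\gamma$ is computable.
\end{quote}
The substitution $\gamma$ fixes every $w$ with $s_i\unrhd w$. If moreover
$w\,x_1\cdots x_k\geq r$ with $x_1,\dots,x_k\in X$, stability gives
\[
s_i\;\unrhd\; w\;\leadsto^*\; w\,(x_1\gamma)\cdots(x_k\gamma)\;\geq\; r\gamma .
\]
Likewise, $s_i>r$ gives $s_i>r\gamma$. Hence, for every term $r$,
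\begin{equation}\label{e:key}
s_i\sqsupseteq^X r \;\Longrightarrow\; s_i\leadsto^* r\gamma,
\qquad
s_i\,({>}\cup{\sqsupset^X})\,r \;\Longrightarrow\; s_i\leadsto^+ r\gamma .
\end{equation}
\begin{itemize}
\item Case 1a. By (\ref{e:key}), $s_i\leadsto^* t\gamma$, so $t\gamma$ is
computable.
\item Case 1b. The terms $\bar t\gamma$ are computable by the inner induction.
By (\ref{e:key}) and $\bar s\gamma=\bar s$, we have
$\bar s\,(\leadsto^+)_{\mathit{stat}_f}\,\bar t\gamma$. The outer induction
applies to $g(\bar t\gamma)$.
\item Case 1c. Again the terms $\bar t\gamma$ are computable. Either $t\gamma$
is the application of one of them to the other, or it is $g(\bar t\gamma)$ with
$f>_\F g$ and the outer induction applies.
\item Case 4a. Here $t$ is a variable and $\gamma$ is computable.
\item Case 4b. Write $t\gamma=\lambda y.v\gamma$, with $y$ renamed away from
$\gamma$. For computable $a$, let $\gamma'$ be $\gamma$ modified to send $z$ to
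$a$. Then $(v\gamma)\{y\mapsto a\}=(v\{y\mapsto z\})\gamma'$ is computable by
the inner induction, and Lemma~\ref{l:lambda}(b) concludes.\qed
\end{itemize}
\end{proof}

\subsection{Strong Normalization}

\begin{lemma}\label{l:all}
For every term $t$ and computable substitution $\gamma$, the term $t\gamma$ is
computable.
\end{lemma}

\begin{proof}
By induction on $t$. Variables and applications are immediate, and $f(\bar t)$
is handled by Lemma~\ref{l:fun}. For $\lambda x.u$, with $x$ renamed away from
$\gamma$, apply the induction hypothesis to $u$ and to $\gamma$ modified to
send $x$ to an arbitrary computable term, and use
Lemma~\ref{l:lambda}(b).\qed
\end{proof}

Taking the identity for $\gamma$, every term lies in $\SN(C)$. So $\leadsto$ is
well-founded, and therefore so are its subrelation $>$ and the ordering $>^+$.
This completes the proof of Theorem~\ref{t:main}.

\section{Conclusion}

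Since all terms turn out to be computable, the proof gives more than was asked:
the union of $>$, $\rhd$ and all the steps from $s$ to $s\,a$ is well-founded.
Positivity, strict or not, is used only to solve the equation $C=\SN(C)$.

Two further rules of core CPO~\cite{BJR15} fit into Lemma~\ref{l:lambda}. Rule
$(@{=})$ may justify a component $t_i$ in Case~2b by $s\,a>t_i$, which the
induction on $|t|$ in Step~1 already covers. Rule $(\lambda{\neq})$ is the
analogue of Case~4c for two abstractions over different types, and is treated
like it by adding an induction on $|t|$ to Step~2. We have not examined the
small symbols and the more liberal accessibility of~\cite{BJR15}, nor whether
$>^+$ is decidable over finite signatures.

\end{document}
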